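\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\ph}{\varphi}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\large\bf #1}\par\nopagebreak}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\QED}{\ {\bf QED}}

\title{\bf When is a product of free pairs $R$-diagonal?\\
The converse of the absorption theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\large\bf Introduction}
\medskip

Haar unitaries and circular elements share a strong stability property: multiplying them by a free element always gives an $R$-diagonal element. Nica and Speicher \cite[Theorem 1.5]{NS1} proved this for the whole class of $R$-diagonal pairs. If $\{a_1,a_2\}$ and $\{b_1,b_2\}$ are free in a tracial non-commutative probability space, and $(a_1,a_2)$ is $R$-diagonal, then so is
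\[
(x_1,x_2)=(a_1b_1,\ b_2a_2). \tag{I}
\]
The present paper replaces this sufficient condition by a necessary and sufficient one.

For pairs of the form $(y,y^*)$ the answer is short. Call $y$ \emph{balanced} if the moments of $y,\ yy^*y,\ yy^*yy^*y,\dots$ all vanish. If $a,b$ are $*$-free with respect to a state which is tracial or faithful, then
\[
ab \text{ is $R$-diagonal}\iff
\begin{cases}
a \text{ is $R$-diagonal, or } b \text{ is $R$-diagonal,}\\
\text{or $a$ and $b$ are both balanced.}
\end{cases} \tag{II}
\]
Theorem 1.8 proves this for any number of factors, and also for unbounded operators. For general pairs (II) is false, and the correct criterion has nine alternatives (Theorem 1.4). Together with Theorem 1.7, it determines when (I) is $R$-diagonal in the setting of \cite{NS1}, with no further hypothesis.

The absorption theorem has been extended to non-tracial functionals by Krawczyk and Speicher \cite{KS} and to the operator-valued setting by \'Sniady and Speicher \cite{SS}. Haagerup and Schultz \cite{HS} developed the theory for unbounded operators. It is also known that a product can be $R$-diagonal when neither factor is. This was shown for two even selfadjoint elements in \cite[Theorem 4.5]{NS2}, and for a centered unitary times a balanced element in \cite[Proposition 2.3]{NSS} (see also \cite{BD}). The closest earlier converse that we know is due to Fang, Hadwin and Ma \cite[Theorem 4.1]{FHM}: a product of two free non-zero $2\times2$ matrices is $R$-diagonal exactly when both have trace zero. This is a special case of (II).

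Two of our tools come from earlier work. One is the description of $R$-diagonality through centered alternating words, due to Nica, Shlyakhtenko and Speicher \cite{NSS}. The other is a factorization of the resolvent of a product through centered resolvents. Its idea goes back to Haagerup \cite{H}, and it involves the multiplicative subordination functions of \cite{Bi}, in the Boolean form found in \cite{LS}. The main new step shows that a shortest obstruction in one factor cannot be cancelled in the product.

Section 1 states the results. Sections 2 and 3 set up the two tools, and Sections 4 and 5 prove the two halves of Theorem 1.4. Theorems 1.7 and 1.8 are proved in Sections 6 and 7.

\sect{1. Presentation of the results}

\hd{1.1 Basic definitions}
Let $\A$ be a unital complex algebra and $\ph$ a linear functional on $\A$ with $\ph(1)=1$. We assume traciality or positivity only where stated. We write $y^\circ=y-\ph(y)$, and $\kappa$ for free cumulants; see \cite{NS3} for their basic properties.

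A pair $(y_1,y_2)$ is \emph{$R$-diagonal} if $\kappa(y_{i_1},\dots,y_{i_n})=0$ unless $n$ is even and the indices alternate. For a trace this is the definition of \cite{NS1}. The pair is \emph{balanced} (``diagonally balanced'' in \cite{NS1}) if all alternating words of odd length have moment zero. An element or a pair is \emph{null} if all its moments of positive order vanish.

Throughout, $\{a_1,a_2\}$ is free from $\{b_1,b_2\}$, and $x_1,x_2$ are given by (I).

\hd{1.2 Runs and paths}
For a pair $(y_1,y_2)$ consider the spaces
\[
\begin{aligned}
\PP_{11}&=\operatorname{span}\{y_1(y_2y_1)^n:n\ge0\},&
\PP_{12}&=\operatorname{span}\{((y_1y_2)^n)^\circ:n\ge1\},\\
\PP_{22}&=\operatorname{span}\{y_2(y_1y_2)^n:n\ge0\},&
\PP_{21}&=\operatorname{span}\{((y_2y_1)^n)^\circ:n\ge1\}.
\end{aligned}
\]
An element of $\PP_{ij}$, together with the label $(i,j)$, is a \emph{run of type $(i,j)$}. A \emph{path} of length $n\ge1$ is a tuple $(Q_1,\dots,Q_n)$ in which $Q_r$ is a run of type $(i_{r-1},i_r)$. Its \emph{joints} are $i_1,\dots,i_{n-1}$, its \emph{type} is $(i_0,i_n)$, and its \emph{moment} is $\ph(Q_1\cdots Q_n)$. A path of type $(j,j)$ is a \emph{loop at $j$}.

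\hd{1.3 Definition}
Let $I,J\subseteq\{1,2\}$ be disjoint. A pair belongs to $\CC(I,J)$ if every path with all its joints in $I$ has moment zero, except possibly the loops at elements of $J$.

\medskip
Thus $\CC(\emptyset,\{1,2\})$ contains every pair, and $\CC(\emptyset,\emptyset)$ consists of the balanced pairs. The class $\CC(\{1,2\},\emptyset)$ consists of the $R$-diagonal pairs, by Proposition 2.1.

\hd{1.4 Theorem}
{\it Consider the following condition:
\[
\text{there are disjoint } I,J\subseteq\{1,2\} \text{ with } (a_1,a_2)\in\CC(I,J) \text{ and } (b_1,b_2)\in\CC(J,I). \tag{A}
\]

$1^o$ If {\rm (A)} holds, then $(x_1,x_2)$ is $R$-diagonal.

$2^o$ If $(x_1,x_2)$ is $R$-diagonal, and neither $x_1x_2$ nor $x_2x_1$ is null, then {\rm (A)} holds.}

\hd{1.5 Remark}
The absorption theorem is the case $I=\{1,2\}$, $J=\emptyset$ of $1^o$. Three of the nine choices of $(I,J)$ appear in (II), and for general pairs these three do not suffice.

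Indeed, let $c,d$ be $*$-free circular elements. Then $(1+c,c^*)\in\CC(\{2\},\{1\})$, because each relevant path of length at least two expands into words with more $c^*$'s than $c$'s. Likewise $(d,1+d^*)\in\CC(\{1\},\{2\})$. Hence $\big((1+c)d,\ (1+d^*)c^*\big)$ is $R$-diagonal, although neither factor is even balanced.

\medskip
For a trace, the only $R$-diagonal products left out of 1.4.$2^o$ are the null ones. These obey a similar law, with three labels in place of two.

\hd{1.6 Definition}
The word $a_{i_1}\cdots a_{i_n}$ has \emph{inner corners} $(i_r,i_{r+1})$, $1\le r<n$, and \emph{closing corner} $(i_n,i_1)$. Give the corners $(1,1),(2,2),(1,2)$ the labels $1,2,0$, and leave $(2,1)$ unlabelled. For words in $b_1,b_2$ do the same, except that $(2,1)$ has label $0$ and $(1,2)$ is unlabelled.

For disjoint $I,J\subseteq\{0,1,2\}$, one of these two pairs \emph{satisfies $N(I,J)$} if $\ph(w)=0$ for every word $w$ whose inner corners carry no label outside $I$ and whose closing corner carries no label in $J$.

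\hd{1.7 Theorem}
{\it Let $\ph$ be a trace. Then $(x_1,x_2)$ is null if and only if
\[
\begin{gathered}
\text{there are disjoint } I,J\subseteq\{0,1,2\} \text{ such that}\\
(a_1,a_2) \text{ satisfies } N(I,J) \text{ and } (b_1,b_2) \text{ satisfies } N(J,I).
\end{gathered} \tag{B}
\]
Consequently $(x_1,x_2)$ is $R$-diagonal if and only if {\rm (A)} or {\rm (B)} holds.}

\medskip
Condition (B) cannot be omitted. Let $u,v$ be free centered unitaries of order 3. The pairs $(u,u)$ and $(v,v)$ satisfy (B) with $I=J=\emptyset$. They fail (A), since $\ph(u^3)=\ph(v^3)=1$ would force $1\in I\cap J$.

An element $y$ is called $R$-diagonal, or balanced, if $(y,y^*)$ is. For an unbounded operator we apply these terms to $\hat y=y(1+y^*y)^{-1/2}$. This agrees with the notion of $R$-diagonality in \cite{HS}.

\hd{1.8 Theorem}
{\it Let $y_1,\dots,y_r$, $r\ge2$, be $*$-free. Suppose that either

{\rm (a)} they lie in a $*$-algebra with a state which is tracial or faithful, or

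{\rm (b)} they are closed densely defined operators affiliated with a von Neumann algebra with a faithful normal tracial state.

\noindent Then $y_1\cdots y_r$ is $R$-diagonal if and only if at least one factor is $R$-diagonal or at least two factors are balanced.}

\hd{1.9 Applications}
Let $a,b$ be $*$-free and non-zero, with respect to a faithful trace.

$1^o$ If $a$ is not balanced, for instance if $\ph(a)\ne0$, then $ab$ is $R$-diagonal if and only if $b$ is.

$2^o$ If $a,b$ are selfadjoint, then $ab$ is $R$-diagonal if and only if all odd moments of $a$ and $b$ vanish. This is the converse of \cite[Theorem 4.5]{NS2} for selfadjoint elements.

$3^o$ If $a,b$ are matrices of arbitrary sizes, then $ab$ is $R$-diagonal if and only if both are balanced. Indeed, an $R$-diagonal matrix $y$ is nilpotent and satisfies $\|y^n\|_2=\|y\|_2^n$, so it is zero. A traceless $2\times2$ matrix is unitarily equivalent to one with zero diagonal, hence is balanced. This recovers the theorem of \cite{FHM}.

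\hd{1.10 Remark}
When $\ph$ is not a trace and $x_1x_2$ or $x_2x_1$ is null, we do not classify the $R$-diagonal products of general pairs. Remark 7.2 shows that (A) need not hold there, and that 1.8 fails for a state which is neither tracial nor faithful.

\sect{2. Preliminaries on paths}

\medskip
For pairs $(y,y^*)$ the next statement is part of \cite[Theorem 1.2]{NSS}. We include a proof for general pairs.

\hd{2.1 Proposition}
{\it A pair is $R$-diagonal if and only if all its paths have moment zero. Its distribution is then determined by those of $y_1y_2$ and $y_2y_1$.}

\hd{Proof}
Let the pair be $R$-diagonal, and let $w_1,\dots,w_n$ be alternating words, each ending with the first letter of the next. Odd alternating words are centered, so we must show $\ph(w_1^\circ\cdots w_n^\circ)=0$. By inclusion--exclusion, this moment is the sum of $\kappa_\pi$ over the non-crossing partitions $\pi$ of the letters for which no $w_r$ is a union of blocks.

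Suppose such a $\pi$ has only even alternating blocks. Choose consecutive elements $p<q$ of a block, lying in different words, with $q-p$ minimal. Every block between $p$ and $q$ lies in a single word. Hence no whole word lies between them, and $p,q$ lie in adjacent words $w_r,w_{r+1}$. The part of $w_r$ after $p$ and the part of $w_{r+1}$ before $q$ are unions of blocks, so they have even length. The letters at $p$ and $q$ are therefore equal, a contradiction.

Conversely, cut an arbitrary word into maximal alternating pieces. Centering the even pieces gives the product of a path, equal to the word plus a combination of shorter words. So the vanishing of all path moments determines the distribution from those of $y_1y_2$ and $y_2y_1$. Any such data are realized by an $R$-diagonal distribution, by choosing the alternating cumulants recursively.\QED

\hd{2.2 Lemma}
{\it Let $I\cap J=\emptyset$. Suppose that the condition in Definition 1.3 holds for paths of length less than $n$. Then $\kappa(Q_1,\dots,Q_r)=\ph(Q_1\cdots Q_r)$ for every path of length $r\le n$ with joints in $I$.}

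\hd{Proof}
Use induction on $r$. A non-crossing partition with more than one block has a block which is a proper interval. One index in the type of this subpath is a joint of the whole path, so the subpath is not a loop at an element of $J$. Its cumulant equals its moment, which is zero.\QED

\hd{2.3 Symmetries}
Replacing $(a_1,a_2;b_1,b_2)$ by $(b_2,b_1;a_2,a_1)$ exchanges $x_1$ and $x_2$. Replacing it by $(b_1,b_2;a_1,a_2)$ and passing to the opposite algebra leaves $x_1,x_2$ unchanged. Theorems 1.4 and 1.7 are invariant under both operations. Together they permute the four elements transitively.

\sect{3. The runs of the product}

\hd{3.1 Notations}
The coefficients of the formal series
\[
Y_{11}(w)=y_1(1-wy_2y_1)^{-1},\qquad Y_{12}(w)=\big(y_1y_2(1-wy_1y_2)^{-1}\big)^\circ,
\]
and of the analogous $Y_{22},Y_{21}$, span the spaces $\PP_{ij}$. Denote these series for our three pairs by $A_{ij},B_{ij},X_{ij}$. For $y\in\A$ put
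\[
m_y(w)=\ph\big(y(1-wy)^{-1}\big),\qquad r_y(w)=\frac{m_y(w)}{1+wm_y(w)}.
\]
Let $h=a_2a_1$ and $k=b_1b_2$. The equations $\sigma=r_k(z\tau)$, $\tau=r_h(z\sigma)$ have a unique solution in $\mathbb C[[z]]$, found recursively. Put
\[
\omega_1=z\sigma,\qquad \omega_2=z\tau,\qquad \gamma=1-z\sigma\tau .
\]
From now on, unless an argument is shown, $X_{ij}$, $A_{ij}$, $B_{ij}$ mean $X_{ij}(z)$, $A_{ij}(\omega_1)$, $B_{ij}(\omega_2)$. Finally put
\[
H=\gamma A_{21},\qquad K=\gamma B_{12},\qquad S=(1-zKH)^{-1},\qquad S'=(1-zHK)^{-1}.
\]
Note that $H$ and $K$ are centered.

\hd{3.2 Proposition}
{\it We have
\[
\begin{aligned}
X_{11}&=\gamma A_{11}SB_{11},& X_{12}&=\sigma A_{12}+\gamma A_{11}KS'A_{22},\\
X_{22}&=\gamma B_{22}S'A_{22},& X_{21}&=\tau B_{21}+\gamma B_{22}HSB_{11}.
\end{aligned} \tag{3.1}
\]
Moreover,}
\[
\ph(X_{jj})=\gamma\,\ph(A_{jj})\,\ph(B_{jj}),\qquad
m_{x_1x_2}=\sigma\, m_{a_1a_2}(\omega_1),\qquad
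m_{x_2x_1}=\tau\, m_{b_2b_1}(\omega_2). \tag{3.2}
\]

\hd{Proof}
Since $\gamma=1-\omega_1r_h(\omega_1)$, we have $\gamma m_h(\omega_1)=\tau$. Hence
\[
H=(h-\tau)(1-\omega_1h)^{-1},\quad H+\tau=\gamma h(1-\omega_1h)^{-1},\quad 1+\omega_1H=\gamma(1-\omega_1h)^{-1}.
\]
The same holds for $K$, with $k,\sigma,\omega_2$ in place of $h,\tau,\omega_1$. Multiplying out gives
\[
(1-\omega_2k)(1-zKH)(1-\omega_1h)=(1-\omega_2k)(1-\omega_1h)-z(k-\sigma)(h-\tau)=\gamma(1-zkh).
\]
Thus $(1-zkh)^{-1}=\gamma(1-\omega_1h)^{-1}S(1-\omega_2k)^{-1}$. As $X_{11}=a_1(1-zkh)^{-1}b_1$, the first formula follows, and that for $X_{22}$ is symmetric.

Next, using $\sigma S'=\sigma+\omega_1HKS'$,
\[
\begin{aligned}
k(1-zhk)^{-1}&=(K+\sigma)S'(1-\omega_1h)^{-1}\\
&=\sigma(1-\omega_1h)^{-1}+\gamma(1-\omega_1h)^{-1}KS'(1-\omega_1h)^{-1}.
\end{aligned}
\]
Multiplying by $a_1$ on the left and $a_2$ on the right yields
\[
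x_1x_2(1-zx_1x_2)^{-1}=\sigma a_1a_2(1-\omega_1a_1a_2)^{-1}+\gamma A_{11}KS'A_{22}.
\]
The last term is centered, by freeness. This gives $X_{12}$ and $m_{x_1x_2}$, and the formulas for $X_{21}$ and $m_{x_2x_1}$ are symmetric. Freeness also gives $\ph(A_{11}(KH)^nB_{11})=0$ for $n\ge1$. This and its analogue for $X_{22}$ complete (3.2).\QED

\sect{4. Chains, and the proof of Theorem 1.4.$1^o$}

\hd{4.1 Definition}
A \emph{letter} of \emph{colour} $a$ or $b$ is a run of the corresponding pair, or a series of runs of one type. A \emph{chain} is a sequence of letters whose colours alternate, and in which the second index of each letter equals the first index of the next. A position between two adjacent letters is a \emph{cut of index $1$} if the colours are $b,a$ and the common index is $1$. It is a \emph{cut of index $2$} if the colours are $a,b$ and the common index is $2$.

\medskip
By (3.1), a product
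\[
X_{i_0i_1}(z_1)\cdots X_{i_{n-1}i_n}(z_n) \tag{4.1}
\]
expands into chains, with scalar coefficients. The cuts of each chain are exactly the $n-1$ positions between the factors, and their indices are $i_1,\dots,i_{n-1}$. By Proposition 2.1, $(x_1,x_2)$ is $R$-diagonal if and only if all products (4.1) have moment zero.

By freeness, the moment of a chain is $\sum_\pi\kappa_\pi$, over the non-crossing partitions $\pi$ of its letters into blocks of one colour. A \emph{gap} of a block is the interval strictly between two consecutive elements of the block. The blocks contained in its gaps are \emph{nested} in it.

Fix disjoint $I,J\subseteq\{1,2\}$. A block of colour $a$ is \emph{admissible} if its letters form a path with joints in $I$. It is \emph{good} if in addition this path is a loop at an element of $J$. For colour $b$, exchange $I$ and $J$. A block is \emph{critical} if it is not good but all blocks nested in it are good.

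\hd{4.2 Lemma}
{\it $1^o$ If an interval is a union of good blocks, then its first and last letters lie in one block, which we say \emph{spans} it.

$2^o$ A block in which only good blocks are nested is admissible. Each of its joints \emph{uses} a cut of the same index, namely one end of the corresponding gap. Different joints, of the same or of different blocks, use different cuts.

$3^o$ Every partition of a chain coming from {\rm (4.1)} has a critical block.}

\hd{Proof}
$1^o$ The outermost blocks of the interval are loops. Adjacent letters have matching indices, so these are all loops at the same index. Two consecutive ones would have different colours, which is impossible since $I\cap J=\emptyset$.

$2^o$ By $1^o$, each gap is spanned by a good block of the other colour, say a loop at $i$. So the two letters around the gap have matching index $i$, and $i$ lies in the required set. Exactly one end of the gap is a cut. It is the left end when the surrounding block has colour $b$ and $i=1$, or colour $a$ and $i=2$, and it is the right end otherwise. A position cannot be the left end of one gap and the right end of another, since the two blocks would cross.

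$3^o$ If all blocks were good, the chain would be spanned by a loop. It would then begin and end with the same colour and the same index. But by (3.1), when $i_0=i_n$ the first and last colours differ. So some block is not good, and one of minimal diameter is critical.\QED

\hd{4.3 Proof of Theorem 1.4.$1^o$}
Take $I,J$ as in (A). A critical block is admissible and not good, so its cumulant vanishes by Lemma 2.2. By Lemma 4.2.$3^o$, every term in the moment of (4.1) vanishes.\QED

\sect{5. The proof of Theorem 1.4.$2^o$}

\hd{5.1 Notations}
In this section $(x_1,x_2)$ is $R$-diagonal, and $x_1x_2$, $x_2x_1$ are not null. By (3.2), the series $\sigma$, $\tau$ and $m_{a_1a_2}(\omega_1)$ are non-zero. In particular, substituting $\omega_1$ or $\omega_2$ for a variable never turns a non-zero series into zero. Put
\[
J_0=\{j:\ph(A_{jj})\ne0\},\qquad I_0=\{j:\ph(B_{jj})\ne0\}.
\]
These sets are disjoint by (3.2). Freeness gives $\ph(A_{11}S)=\ph(A_{11})$ and $\ph(S'A_{22})=\ph(A_{22})$. We also have
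\[
\ph\big((A_{11}S)(z)\,(S'A_{22})(z')\big)\ne0. \tag{5.1}
\]
Indeed, at $z'=0$ this series is $\ph(A_{11}Sa_2)=\ph(A_{11}a_2)=m_{a_1a_2}(\omega_1)$. In the products below, every factor $X_{ij}$ has its own variable.

\hd{5.2 Proposition}
{\it $(b_1,b_2)\in\CC(J_0,\{1,2\}\setminus J_0)$.}

\hd{Proof}
Put $J=J_0$ and $I=\{1,2\}\setminus J$. Suppose some path violates the assertion, and take one of minimal length $n$, with joints $i_1,\dots,i_{n-1}\in J$. We have $n\ge2$, since $I_0\cap J_0=\emptyset$. Put
\[
D_{pq}=\ph\big(B_{pi_1}(\omega_2(z_1))\cdots B_{i_{n-1}q}(\omega_2(z_n))\big),
\]
except that $D_{pq}=0$ if $p=q\in I$. Let $(p,q)$ be the first pair in the list
\[
(1,2),\quad(1,1),\quad(2,2),\quad(2,1) \tag{5.2}
\]
with $D_{pq}\ne0$. We show that $E=\ph(X_{pi_1}\cdots X_{i_{n-1}q})$ is non-zero, which is a contradiction.

\emph{The contributing partitions.} Take a partition of one of the chains with $\kappa_\pi\ne0$, and let $V$ be a critical block. There is no cut with index in $I$. So if $V$ had colour $a$, it would be a single letter, of type $(1,2)$, $(2,1)$ or $(i,i)$ with $i\notin J_0$. All such letters are centered, so $V$ has colour $b$.

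By Lemma 2.2 and the minimality of $n$, the block $V$ has at least $n$ letters. Hence it has exactly $n$ letters $Q_1,\dots,Q_n$, and its joints use all the cuts. The blocks nested in $V$ then have no joints, so each gap of $V$ is a single letter. The chain has the form
\[
U\ Q_1A_{i_1i_1}Q_2\cdots A_{i_{n-1}i_{n-1}}Q_n\ U'. \tag{5.3}
\]
Here $Q_1$ is the last letter of colour $b$ in the first factor, and $Q_n$ is the first one in the last factor. For $1<r<n$, $Q_r$ is the only letter of colour $b$ in the $r$-th factor. In particular the chain determines $V$. Summing over the partitions of the remaining letters, and using Lemma 2.2, the chain (5.3) contributes
\[
\ph(Q_1\cdots Q_n)\ \prod_r\ph(A_{i_ri_r})\ \ph(UU')
\]
if $V$ is not good. Otherwise it contributes nothing.

\emph{Summation over the chains.} In (3.1), each $X_{ij}$ has exactly one term with a single letter of colour $b$. These terms are
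\[
\gamma A_{11}B_{11},\qquad \gamma^2A_{11}B_{12}A_{22},\qquad \tau B_{21},\qquad \gamma B_{22}A_{22},
\]
and all have non-zero coefficients. This accounts for the middle factors. For the first factor we use the left column below, and for the last factor the right column. The parentheses supply $U$ and $U'$.
\[
\begin{aligned}
X_{11}&=(\gamma A_{11}S)B_{11}
&&=\gamma A_{11}B_{11}+A_{11}B_{12}(z\gamma^2HSB_{11}),\\
X_{12}&=\sigma A_{12}+(\gamma^2A_{11}S)B_{12}A_{22}
&&=\sigma A_{12}+A_{11}B_{12}(\gamma^2S'A_{22}),\\
X_{21}&=\tau B_{21}+(\gamma B_{22}HS)B_{11}
&&=\tau B_{21}+B_{22}(\gamma HSB_{11}),\\
X_{22}&=\gamma B_{22}A_{22}+(z\gamma^2B_{22}HS)B_{12}A_{22}
&&=B_{22}(\gamma S'A_{22}).
\end{aligned}
\]
The table shows that the type $(p',q')$ of $V$ satisfies $p'\le p$ and $q'\ge q$. By our choice in (5.2), only $(p',q')=(p,q)$ contributes. For this type, the $U$'s add up to a non-zero multiple of $A_{11}S$ if $p=1$, and of $1$ if $p=2$. The $U'$'s add up to a non-zero multiple of $S'A_{22}$ if $q=2$, and of $1$ if $q=1$. Therefore
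\[
E=c\,D_{pq}\,f_{pq}, \tag{5.4}
\]
where $c$ is a product of factors $\gamma,\tau$ and $\ph(A_{jj})$, $j\in J$, in the various variables. Here $f_{12}$ is the series (5.1), $f_{jj}=\ph(A_{jj})$, and $f_{21}=1$. The case $p=q=j$ occurs only for $j\in J$. So all factors in (5.4) are non-zero.\QED

\medskip
If $I_0\cup J_0$ has a single element, a second step is needed. A longer loop of colour $a$ can then play the role of the letter $A_{11}$.

\hd{5.3 Proposition}
{\it Suppose $I_0=\{2\}$, $J_0=\emptyset$ and $(a_1,a_2)\notin\CC(\{2\},\emptyset)$. Then $(b_1,b_2)\in\CC(\{1\},\{2\})$.}

\hd{Proof}
Put $I=\{2\}$ and $J=\{1\}$. By 5.2 and 2.3, $(a_1,a_2)\in\CC(I,J)$. So critical blocks of colour $a$ have cumulant zero. By hypothesis there is a loop at $1$ of colour $a$, with joints $2$ and non-zero moment. Let $m\ge2$ be the least length of such a loop. Then
\[
\Lambda=\ph(A_{12}A_{22}\cdots A_{22}A_{21})\ne0,
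\]
where the $m$ factors have independent variables. By Lemma 2.2, a good block of colour $a$ with non-zero cumulant has at least $m$ letters. Write
\[
L_q=X_{12}X_{22}\cdots X_{22}X_{2q}\qquad(m\text{ factors}).
\]

Suppose the assertion fails, and let $n$ be the least length of a violating path. Then $n\ge2$, since $1\notin I_0$. Define $D_{pq}$ and choose $(p,q)$ as in 5.2; now all joints equal $1$, and $D_{22}=0$. Consider
\[
E=\ph(X_{p1}L_1\cdots L_1L_q),\qquad\text{with } n-1 \text{ factors } L.
\]

In a contributing partition, a critical block $V$ has colour $b$ and at least $n$ letters. There are $n-1$ cuts of index $1$, so $V=(Q_1,\dots,Q_n)$ uses all of them, as the left ends of its gaps. Thus the $r$-th gap is an initial part of the $r$-th factor $L$, and it contains at most $m-1$ cuts. The block spanning this gap has at least $m$ letters. So it has exactly $m$, it uses all these cuts, and the blocks nested in it are singletons. The gap is therefore
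\[
A_{12}\,B_{22}\,A_{22}\,B_{22}\cdots A_{22}\,B_{22}\,A_{21}, \tag{5.5}
\]
where each $B_{22}$ is the first letter of a factor $X$. By (3.1), the weight of this gap is a non-zero multiple of $\Lambda\prod\ph(B_{22})$, hence is non-zero.

The last factor of the $r$-th $L$ must begin with $B_{22}HQ_{r+1}$. For $r<n-1$ it also ends with $Q_{r+1}$, so it contributes the term $\gamma B_{22}HB_{11}$. For $r=n-1$ we use
\[
\begin{aligned}
X_{21}&=\tau B_{21}+\gamma B_{22}HB_{11}+B_{22}HB_{12}(z\gamma^2HSB_{11}),\\
X_{22}&=\gamma B_{22}A_{22}+B_{22}HB_{12}(z\gamma^2S'A_{22}).
\end{aligned}
\]
The last index of $Q_n$ and the remainder $U'$ thus follow the same pattern as in 5.2. So (5.4) holds again, for a different non-zero $c$. This is a contradiction when $(p,q)=(1,2)$ or $(2,1)$.

There remains the case $(p,q)=(1,1)$, in which $D_{12}=0$. Replace the first factor $X_{11}$ of $E$ by one more factor $L_1$. The description of $V$ is unchanged, and $Q_1$ is the last letter of this new factor. Write
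\[
L_1=U_1B_{11}+U_2B_{21},\qquad U_1=\gamma\,WB_{22}HS,\qquad U_2=\tau\,W,
\]
where $W=X_{12}X_{22}\cdots X_{22}$ has $m-1$ factors. Since $D_{12}=D_{22}=0$, the new moment equals
\[
c\,\big(D_{11}\,\ph(U_1)+D_{21}\,\ph(U_2)\big),\qquad c\ne0 .
\]
Here $\ph(U_2)=0$, because $(x_1,x_2)$ is $R$-diagonal.

The chains in $U_1$ have $m-1$ cuts, all of index $2$. A critical block of colour $b$ in such a chain is a single centered letter. So only partitions into good blocks contribute to $\ph(U_1)$. Such a partition is spanned by a loop of colour $a$, and counting cuts as above forces the configuration (5.5). Hence $\ph(U_1)\ne0$, and the new moment is non-zero, a contradiction.\QED

\hd{5.4 The conclusion of the proof}
If $I_0=J_0=\emptyset$, then (A) holds with $I=J=\emptyset$. If $I_0\cup J_0=\{1,2\}$, then (A) holds with $I=I_0$, $J=J_0$, by 5.2 and its symmetric version.

Otherwise we may assume, by 2.3, that $I_0=\{2\}$ and $J_0=\emptyset$. Then $(b_1,b_2)\in\CC(\emptyset,\{2\})$, and $(a_1,a_2)\in\CC(\{2\},\{1\})$ by the symmetric version of 5.2. If $(a_1,a_2)\in\CC(\{2\},\emptyset)$, take $I=\{2\}$, $J=\emptyset$. If not, 5.3 gives (A) with $I=\{2\}$, $J=\{1\}$.\QED

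\sect{6. The proof of Theorem 1.7}

\hd{6.1 Notations}
In this section chains are made from six uncentered letters. These are $a_1,a_2,h$, of types $(1,1),(2,2),(2,1)$, and $b_1,b_2,k$, of types $(1,1),(2,2),(1,2)$. Attach to a chain a monomial in non-commuting variables $t_1,t_2$, by reading $b_1,b_2,k$ as $t_1,t_2,t_1t_2$ and ignoring the other letters. A chain is determined by this monomial together with the colours and indices at its ends, because no letter of colour $a$ has type $(1,2)$.

Let $G_{ij}$ be the generating series of the moments of the chains of type $(i,j)$ which begin and end with colour $a$. Define $F_{ij}$ in the same way, but retain only the partitions in which the first and last letters share a block. Define $G'_{ij},F'_{ij}$ likewise for colour $b$. We regard these as $2\times2$ matrices, and grade all series by the number of letters in the chain.

Decomposing a partition according to its outermost blocks gives
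\[
G=F+GF'F=F+FF'G=F+FG'F. \tag{6.1}
\]
It also shows that the chains running from colour $a$ to colour $b$ are counted by $GF'$, and those from $b$ to $a$ by $F'G$. The words in $x_1,x_2$ are exactly the chains counted by
\[
G_{12},\qquad G'_{21},\qquad (GF')_{11},\qquad (F'G)_{22}. \tag{6.2}
\]

Now take a partition of a chain counted by $G$. Remove the maximal intervals whose first and last letters lie in one block of colour $b$. These intervals are separated by single letters of colour $a$, on which an arbitrary non-crossing partition remains. Hence
\[
G_{ij}=\sum_{w=a_i\cdots a_j}\ph(w)\prod_{(p,q)}\Theta_{pq}, \tag{6.3}
\]
where the product runs over the inner corners of $w$, in order. Here $\Theta_{pq}=F'_{pq}$, except that $\Theta_{21}=1+F'_{21}$. The term $1$ accounts for a corner inside a letter $h$.

Write $G_1,G_2,G_0$ for $G_{11},G_{22},G_{21}$, and $G'_1,G'_2,G'_0$ for $G'_{11},G'_{22},G'_{12}$. Do the same for $F$ and $F'$. Thus $G_c$ involves the words whose closing corner has label $c$, and an inner corner with label $c$ contributes $F'_c$. From (6.1),
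\[
\begin{aligned}
G_1&=F_1+G_1(F'F)_{11}+G_{12}(F'F)_{21},\\
G_2&=F_2+(FF')_{22}G_2+(FF')_{21}G_{12},\\
G_0&=F_0+F_0G'_1F_1+F_0G'_0F_0+F_2G'_2F_0+F_2G'_{21}F_1 .
\end{aligned} \tag{6.4}
\]
Whether a given chain has a non-zero coefficient does not depend on the monomial attached to it. So each vanishing statement below has a counterpart with the colours exchanged, by 2.3.

\hd{6.2 Sufficiency}
Assume (B). We claim that the following series vanish:
\[
G_{12};\qquad G'_{21};\qquad G_c,F_c\ \ (c\notin J);\qquad G'_c,F'_c\ \ (c\notin I).
\]
Suppose this holds for chains with fewer than $N$ letters, and consider chains with $N$ letters. In (6.3), only words with inner labels in $I$ contribute. So $N(I,J)$ gives the claim for $G_{12}$ and for $G_c$, $c\notin J$. Then (6.4) gives it for $F_c$. The primed series are symmetric, and the claim follows by induction.

The last two series in (6.2) now reduce to $G_1F'_1$ and $F'_2G_2$. Both vanish, since $I\cap J=\emptyset$. So $(x_1,x_2)$ is null.

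\hd{6.3 Necessity}
Assume that the four series (6.2) vanish. Comparing lowest terms in (6.4) shows that $G_c=0$ if and only if $F_c=0$. The same holds for $G'_c$ and $F'_c$. Put
\[
J=\{c:G_c\ne0\},\qquad I=\{c:F'_c\ne0\}.
\]

We have $G_1F'_1=F'_2G_2=0$, and the ring of series has no zero divisors. So $1,2\notin I\cap J$. The chains counted by $(GF')_{22}$ are cyclic rotations of words in $x_1,x_2$. Since $\ph$ is a trace, $G_0F'_0+G_2F'_2=0$. Hence $G_0F'_0=0$, and $I\cap J=\emptyset$.

To prove $N(I,J)$, fix $(i,j)$ with $G_{ij}=0$. We must show that $\ph(w)=0$ for each word $w$ in (6.3) with inner labels in $I$. Order monomials by degree and then lexicographically. For $c\in I$, let $\theta_c$ be the least monomial of $F'_c$. The least monomial of the product attached to $w$ is the product of the $\theta_c$ along its sequence of inner labels, and this sequence determines $w$. So it suffices to show that the sequence can be recovered from the product.

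The monomial $\theta_1$ begins and ends with $t_1$. The monomial $\theta_2$ begins and ends with $t_2$. The monomial $\theta_0$ begins with $t_1$ and ends with $t_2$. If $|I|\le2$, the $\theta_c$ therefore have distinct first letters or distinct last letters, and we can decode from that end.

If $|I|=3$, then $J=\emptyset$ and $G=0$. All gaps then have weight zero, so only single letters contribute to $F'$. Thus $\theta_1=t_1$, $\theta_2=t_2$ and $\theta_0=t_1t_2$. The label $1$ is never followed directly by the label $2$, so decoding is again unique.

This proves $N(I,J)$ for $(a_1,a_2)$, and $N(J,I)$ for $(b_1,b_2)$ is symmetric.

\hd{6.4 The last assertion}
A null pair is $R$-diagonal. Conversely, let $(x_1,x_2)$ be $R$-diagonal. For a trace, $x_1x_2$ and $x_2x_1$ have the same moments. If they are null, so is the pair, by Proposition 2.1, and (B) holds. If not, Theorem 1.4 gives (A).\QED

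\sect{7. The proof of Theorem 1.8}

\medskip
It suffices to prove two statements for $*$-free $a,b$ and $x=ab$: the equivalence (II), and
\[
x\text{ is balanced}\iff a\text{ or }b\text{ is balanced}. \tag{7.1}
\]
The theorem then follows by induction on $r$, with $a=y_1\cdots y_{r-1}$ and $b=y_r$. We use the pairs $(a,a^*)$ and $(b,b^*)$. Taking adjoints shows that each of $I_0,J_0$ is either empty or $\{1,2\}$.

\hd{7.1 Case (a)}
Suppose that one of $\ph(aa^*)$, $\ph(a^*a)$, $\ph(bb^*)$, $\ph(b^*b)$ vanishes. By faithfulness, or by traciality and the Cauchy--Schwarz inequality, the corresponding factor and $x$ have null $*$-distributions. Both statements are then trivial.

Otherwise $\ph(xx^*)=\ph(aa^*)\ph(bb^*)$ and $\ph(x^*x)=\ph(a^*a)\ph(b^*b)$ are non-zero. Then $\omega_1,\omega_2\ne0$, and (7.1) follows from (3.2). The implication ``$\Leftarrow$'' in (II) is 1.4.$1^o$. If $x$ is $R$-diagonal and $a$ is not balanced, then $J_0=\{1,2\}$, so $b$ is $R$-diagonal by 5.2. The case where $b$ is not balanced is symmetric.\QED

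\hd{7.2 Remark}
Let $\ell$ be the unilateral shift, with the vector state at the first basis vector, and put $b=\ell+\ell^2$. Then $b$ is balanced and $bb^*$ is null. But $b$ is not $R$-diagonal, since $\ph(b^*b^2)=1$. Let $a=a^*$ be free from $\{b,b^*\}$, with $\ph(a)=0$ and $\ph(a^3)\ne0$.

Here $\omega_1=0$, so all letters in (3.1) are centered, and $ab$ is $R$-diagonal by freeness. Yet (A) fails: it would force $J=\{1,2\}$, and hence make $b$ $R$-diagonal.

\hd{7.3 Case (b)}
We may assume $a,b\ne0$. We work in the $*$-algebra of affiliated operators, and replace the formal variables by negative real numbers.

\emph{Runs.} For $y=v|y|$, replace the spaces $\PP_{ij}$ of $(\hat y,\hat y^*)$ by their $\sigma$-weak closures. These are $vW^*(|y|)$, its adjoint, and the centered parts of $W^*(yy^*)$ and $W^*(y^*y)$. The moment of a path is separately $\sigma$-weakly continuous, so the classes $\CC(I,J)$ do not change.

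For $w<0$, the operators $Y_{ij}(w)$ formed from $(y,y^*)$ are bounded, analytic in $w$, and lie in these spaces. As $w$ runs over any interval they span $\sigma$-weakly dense subspaces, by uniqueness for the Stieltjes transform. So membership in a class can be tested on them.

\emph{Parameters.} On $(-\infty,0)$ the function
\[
wr_h(w)=1-\ph\big((1-wh)^{-1}\big)^{-1}
\]
is analytic, has positive derivative, and tends to $0$ as $w\uparrow0$. The same holds for $k$. For small $s>0$, define $\omega_1,\omega_2<0$ by $\omega_1r_h(\omega_1)=\omega_2r_k(\omega_2)=-s$, and put
\[
\tau=r_h(\omega_1),\qquad \sigma=r_k(\omega_2),\qquad z=-\omega_1\omega_2/s .
\]
All relations in 3.1 then hold, with $\gamma=1+s$. The functions $\omega_1,\omega_2,z$ of $s$ are analytic and negative. They tend to $0$ as $s\downarrow0$; for $z=\omega_2/\tau$, use that $\tau\to\ph(h)\in(0,\infty]$. So each of them ranges over an interval.

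\emph{Convergence.} The operator $T=\omega_1H=(1+s)(1-\omega_1h)^{-1}-1$ is selfadjoint and centered. It satisfies $-1\le T\le s$, and $1+T$ is injective. Hence
\[
s-\ph(T^2)=\ph\big((s-T)(1+T)\big)>0 .
\]
Thus $\|\omega_1H\|_2^2<s$, and likewise $\|\omega_2K\|_2^2<s$.

Haagerup and Larsen \cite[Proposition 4.1]{HL} proved that the product of two bounded, centered, $*$-free elements of a tracial von Neumann algebra has spectral radius equal to the product of their $2$-norms. So $zKH$ and $zHK$ have spectral radius less than $1$, and the series for $S$ and $S'$ converge in norm. The algebraic proof of Proposition 3.2 now applies. It expresses (4.1) as an absolutely convergent sum of chains of bounded letters.

\emph{Conclusion.} The argument of 4.3 gives ``$\Leftarrow$'' in (II), and (3.2) with analyticity gives (7.1). Suppose that $x$ is $R$-diagonal and $a$ is not balanced. Then $b$ is balanced, by (7.1). If $b$ is not $R$-diagonal, follow the proof of 5.2 with $J=\{1,2\}$, giving each factor its own parameter $s_r$.

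The trace lets us avoid (5.1). For a path of length $n\ge2$ and of type $(1,2)$ or $(2,1)$, we have
\[
\ph(Q_1\cdots Q_n)=\ph\big((Q_nQ_1)Q_2\cdots Q_{n-1}\big).
\]
Here $Q_nQ_1$ is a run of type $(i_{n-1},i_1)$, plus a scalar if $i_{n-1}\ne i_1$, in which case $n\ge3$. So this moment is a combination of moments of shorter paths, and $D_{12}=D_{21}=0$ by the minimality of $n$.

Therefore (5.4) reads $0=c\,D_{jj}\,\ph(A_{jj})$, where $D_{jj}$ is continuous and not identically zero. The other factors are products of non-zero analytic functions of single parameters $s_r$, so they do not vanish on a dense set. This contradiction shows that $b$ is $R$-diagonal. The case where $b$ is not balanced follows by taking adjoints.\QED

\end{document}
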